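\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\br{\boldsymbol r}\def\bk{\boldsymbol k}\def\bq{\boldsymbol q}
\def\bb{\boldsymbol b}\def\bs{\boldsymbol s}\def\bu{\boldsymbol u}
\def\bm{\boldsymbol m}\def\bmu{\boldsymbol\mu}\def\bnu{\boldsymbol\nu}
\def\bphi{\boldsymbol\phi}\def\bxi{\boldsymbol\xi}\def\btau{\boldsymbol\tau}
\def\bzeta{\boldsymbol\zeta}\def\bsig{\boldsymbol\sigma}\def\ez{\boldsymbol e_3}
\def\tr{\operatorname{tr}}\def\cE{{\cal E}}\def\cF{{\cal F}}\def\cR{{\cal R}}
\newcommand{\nn}[1]{\|#1\|_\gamma}

\begin{document}
\begin{center}
{\large\bf Hedgehog Form of Hartree--Fock Skyrmions\\ in Quantum Hall Ferromagnets.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The Hartree--Fock energy of the $\nu=1$ quantum Hall ferromagnet is minimized over all lowest Landau level Slater determinants of unit charge, with no symmetry imposed. For the Coulomb interaction and sufficiently weak Zeeman coupling $g$ it is proved that every minimizer is exactly a hedgehog. Its bag, the local reduction of the magnetization, agrees with its charge density up to an integrated error $O((g|\ln g|)^{1/3})$. Both properties were previously known from numerical work. The conjecture that a hedgehog is optimal for every repulsive force is shown to be false: for the softened Coulomb interaction of a thick layer, a linear hole--electron--hole complex lies below all hedgehogs in an explicit range of $g$.
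\end{abstract}

\bigskip
\leftline{PACS 73.43.-f, 12.39.Dc}
\leftline{Keywords: skyrmions, Hartree--Fock theory, $O(3)$-model}

\section{Introduction}

At weak Zeeman coupling, a charge added to the $\nu=1$ quantum Hall ferromagnet is carried by an extended spin texture, a skyrmion \cite{skkr}. Its microscopic description rests on the hedgehog Slater determinant of Fertig et al.\ \cite{fbcm,fbcmks}.

Walliser \cite{w} tested this ansatz by unrestricted Hartree--Fock (HF) iterations in the lowest Landau level (LLL). They ended in a hedgehog for all couplings and repulsive forces tried. He took this as evidence that the best determinant of unit charge is always a hedgehog, and pointed out the lack of a proof. He also observed that the reduction of the magnetization vector's length, the bag, follows the charge density: exactly for hard-core forces, and to high numerical accuracy for Coulomb forces. Later microscopic studies \cite{tw,te} take the hedgehog as their starting point. To our knowledge its optimality has been established only for hard-core forces \cite{mfb,te}, where no skyrmion survives at non-zero Zeeman coupling.

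We show that the conjecture fails for general repulsive forces (section 2) and prove it, together with the relation between bag and charge, for large Coulomb skyrmions. Every determinant of low energy is first shown to be close to a Belavin--Polyakov (BP) soliton \cite{bp} (section 3). A convexity inequality for the full HF functional then turns this approximate symmetry into an exact one (section 4).

The first step uses the rigidity theorem of Bernand-Mantel, Muratov and Simon \cite{bms} for the classical $O(3)$ model. The second follows the familiar route from non-degeneracy of a limiting profile to symmetry. For classical chiral magnets, symmetry and uniqueness of minimizers were proved recently \cite{dmss,duan}. Those results do not cover the HF problem, where the unknown is a projection operator, the energy is non-local and the magnetization is not a unit vector.

\section{Microscopic Hartree--Fock theory}

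The magnetic length $\ell$ and the energy $e^2/\epsilon\ell$ are set to one. The LLL orbitals $|m\rangle$ are generated by $a^\dagger=(R_1+iR_2)/\sqrt2$, with $[R_1,R_2]=-i$. The magnetic translations $T_{\bk}=e^{i\bk\cdot\boldsymbol R}$ obey $T_{\bk}T_{\bq}=e^{i\bk\times\bq/2}T_{\bk+\bq}$. We abbreviate $\int_k=\int d^2k/2\pi$, $\int_r=\int d^2r/2\pi$ and $x=k^2/2$. A Hilbert--Schmidt (HS) operator $A$ and its Weyl symbol $A(\br)$ are related by
\be\label{weyl}
A=\int_k\hat A(\bk)T_{\bk},\quad A(\br)=\int_k\hat A(\bk)e^{i\bk\cdot\br},\quad
\|A\|_2^2=\int_k|\hat A|^2=\int_r|A(\br)|^2 .
\ee
With spin included, symbols are $2\times2$ matrices and $|\cdot|$ is their HS norm.

A Slater determinant is specified by the projection $P$ onto its occupied states. Let $P_0$ describe the filled spin-down level. Finite Zeeman energy means that $P-P_0$ is HS, and no other restriction is made. In the spin basis $(\uparrow,\downarrow)$ we write
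\be\label{block}
P=\begin{pmatrix}X&Y\\Y^\dagger&1-Z\end{pmatrix},\qquad
S=1-2P=n+\bs\cdot\bsig,\qquad \bs=\ez+\bmu ,
\ee
so that $n=Z-X$, $\mu_3=-X-Z$ and $\mu_1-i\mu_2=-2Y$. The condition $S^2=1$ reads
\be\label{xyz}
YY^\dagger=X-X^2,\qquad Y^\dagger Y=Z-Z^2,\qquad XY=YZ .
\ee
Thus $\tr(X+Z)=\|P-P_0\|_2^2$, and $X$ and $Z$ have the same eigenvalues in $(0,1)$ with the same multiplicities. The charge
\be\label{index}
Q=\tr n=\tr Z^j-\tr X^j,\qquad j=1,2,3,
\ee
is therefore an integer, the index of \cite{ass}, and it is continuous in the HS norm. We consider $Q=+1$. The sector $Q=-1$ follows by particle--hole symmetry. A hedgehog is a determinant with the occupied states
\be\label{hedge}
u_m|m\uparrow\rangle+v_m|m+1\downarrow\rangle,\qquad u_m,v_m\ \mbox{real},\quad u_m^2+v_m^2=1,\quad m\ge0 .
\ee

For a radial interaction with Fourier transform $\tilde V\ge0$ the HF energy relative to the filled level is
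\be\label{hf}
E=\frac1{4\pi}\int_k\tilde Ve^{-x}\Big(|\hat n|^2+\tfrac12\|[T_{\bk},P]\|_2^2\Big)+\frac g2\|P-P_0\|_2^2 .
\ee
These are the direct, exchange and Zeeman energies. In the exchange term we used, with $A=P-P_0$, the identity $2\tr Z-\tr(AT_{\bk}AT_{\bk}^\dagger)=Q+\frac12\|[T_{\bk},P]\|_2^2$. As in \cite{w}, the constant proportional to $Q$ is dropped.

We introduce the Bogomol'nyi energy $E_B=4\pi\rho_s=\frac1{4\pi}\int_kx\tilde Ve^{-x}$ and
\be
w(k)=\frac{\tilde Ve^{-x}}{4\pi E_B},\qquad
\omega(k)=\int_qw(q)\,(1-\cos\bk\times\bq),\qquad \gamma=\frac g{2E_B}.
\ee
Since $\int_kxw=1$, the spin-wave dispersion obeys $\omega\le x$. From (\ref{weyl}),
\be\label{comm}
\tfrac12\int_qw\,\|[T_{\bq},A]\|_2^2=\int_k\omega|\hat A|^2 ,
\ee
and hence
\be\label{en}
\cE\equiv\frac E{E_B}=\frac12\int_k\Big[(\omega+\gamma)\big(|\hat\bmu|^2+|\hat n|^2\big)+2w|\hat n|^2\Big].
\ee
We call an interaction {\em admissible} if $0\le\tilde V\le C(1+1/k)$ and, for some $c>0$,
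\be\label{adm}
\Omega_s\equiv\omega-1+e^{-x}\ge c\min(k^4,1),\qquad
\Omega_c\equiv\Omega_s+2(w-e^{-x})\ge c .
\ee

The physical charge density $\rho^C$ and magnetization $\bm$ follow from the spin matrix $\Gamma(\br)=\langle\br|P|\br\rangle$, where $|\br\rangle$ is the normalized coherent state:
\be\label{phys}
1-2\Gamma=2\pi\rho^C+\bm\cdot\bsig,\qquad \sigma(\br)=|\bm(\br)| .
\ee
The Fourier transforms of $2\pi\rho^C$ and $\bm-\ez$ are $e^{-x/2}\hat n$ and $e^{-x/2}\hat\bmu$. Our results are the following.

\medskip\noindent
(i) {\em For every admissible interaction there is a $g_0>0$ such that for $0<g<g_0$ the energy attains its minimum among the Slater determinants with $Q=1$. Up to a magnetic translation and a spin rotation about the third axis, every minimizer is a hedgehog. The Coulomb interaction is admissible, and so is $V_d(r)=(r^2+d^2)^{-1/2}$ for sufficiently small $d$.}

\medskip\noindent
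(ii) {\em These minimizers satisfy $(1-\sigma)/2\pi\ge\rho^C$ everywhere, and}
\be\label{bag}
\int d^2r\,\Big|\frac{1-\sigma}{2\pi}-\rho^C\Big|\le C\,(g|\ln g|)^{1/3}.
\ee

\noindent
(iii) {\em For $V_d$ with $d\ge10$ and $d^{-3}\le g\le1/(25d)$, there is a Slater determinant with $Q=1$ whose energy is strictly below the infimum over all hedgehogs.}

\subsection{Hard-core interaction}

For zero range forces $w=e^{-x}$ and $\omega=1-e^{-x}$. Their energy measures double occupancy \cite{mfb,te}, which in our notation is seen as follows. Eq.~(\ref{phys}) gives
\[
4\det\Gamma=-4\pi\rho^C+(2\pi\rho^C)^2+2(1-m_3)-|\bm-\ez|^2 .
\]
We integrate, using $\int_r2\pi\rho^C=Q$ and $\int_r(1-m_3)=\tr(X+Z)=\frac12(\|n\|_2^2+\|\bmu\|_2^2)$:
\[
Q+2\int_r\det\Gamma=\frac12\int_k\Big[(1-e^{-x})|\hat\bmu|^2+(1+e^{-x})|\hat n|^2\Big].
\]
The right hand side is the hard-core value of (\ref{en}) at $\gamma=0$. For any interaction we therefore have the exact decomposition
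\be\label{dec}
\cE=Q+2\int_r\det\Gamma+\frac12\int_k\Big[(\Omega_s+\gamma)|\hat\bmu|^2+(\Omega_c+\gamma)|\hat n|^2\Big].
\ee
Because $\Gamma\ge0$, both integrals are non-negative for admissible interactions.

\subsection{Coulomb interaction}

For $V=1/r$ one has $E_B=\sqrt{\pi/32}$ and $w=2e^{-x}/\sqrt{\pi x}$. A Gaussian integration gives the known dispersion \cite{kh} in the form $\omega=2-2\,\overline{e^{-x\sin^2\theta}}$, where the bar denotes the average over $\theta$. Now $\overline{\cos^2\theta}=1/2$, and $\overline{\cos^{2j}\theta}\le3/8$ for $j\ge2$. Hence
\begin{align}
e^x\Omega_s&=\sum_{j\ge2}\big(1-2\,\overline{\cos^{2j}\theta}\big)\frac{x^j}{j!}\ge\frac{x^2}8 ,\\
e^x\Omega_c&\ge\frac{x^2}8+\frac4{\sqrt{\pi x}}-2\ge\frac5{(8\pi^2)^{1/5}}-2>0 .
\end{align}
The second line uses the inequality of the arithmetic and geometric means for five terms, and $8\pi^2<(5/2)^5$. Both $\Omega_s$ and $\Omega_c$ tend to $1$ as $x\to\infty$, so (\ref{adm}) holds.

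For $V_d$, a common model of finite layer thickness \cite{zds}, $\tilde V_d=2\pi e^{-kd}/k$. Thus $w_d=c_de^{-kd}w$ with $c_d\ge1$ and $c_d\to1$ as $d\to0$, and $w_d\ge w-Cd$. The $k^2$ terms of $\omega_d$ and $\omega$ agree by normalization, so
\[
|\omega_d-\omega|\le C\min(k^4,1)\int_q(1+q^4)|w_d-w| .
\]
The integral tends to zero with $d$. Therefore (\ref{adm}) persists for small $d$.

\subsection{Thick layers}

We now prove (iii). Put $\langle f\rangle=\frac1{4\pi}\int_k\tilde V_df$, so that $\langle\cos\bk\cdot\br\rangle=V_d(r)/2$ and $\langle x\rangle=1/(2d^3)$. Let $F$ denote the bracket in (\ref{hf}) and $K=\tr X$ the number of flipped spins. Then $E=\langle e^{-x}F\rangle+g(K+\frac12)$.

For a hedgehog, $K=\sum u_m^2$ and, in terms of Laguerre polynomials,
\[
\hat n=e^{-x/2}\Big[1-\sum_mu_m^2\big(L_m(x)-L_{m+1}(x)\big)\Big]\ge1-(K+\tfrac12)x .
\]
Here we used $L_m-L_{m+1}=xL_m^{(1)}/(m+1)$ and $|L_m^{(1)}|\le(m+1)e^{x/2}$ \cite[22.14.13]{as}. Since $F\ge\hat n^2\ge2\hat n-1$, every hedgehog has, for $g\ge d^{-3}$,
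\be\label{hlow}
E\ge\langle e^{-x}\rangle+(K+\tfrac12)(g-d^{-3})\ge\langle e^{-x}\rangle+\tfrac12(g-d^{-3}).
\ee

The competitor has a spin-up electron in $\chi_0=|0\rangle$ and spin-down holes in $\chi_1$ and $\chi_2$. Here $\chi_1$ is the coherent state at $\bb$, and $\chi_2$ is the coherent state at $-\bb$ orthonormalized against $\chi_1$. The overlap of these two coherent states has modulus $e^{-b^2}$. The numbers $t_j=\langle\chi_j|T_{\bk}|\chi_j\rangle$ therefore obey
\[
t_0=e^{-x/2},\qquad t_1=e^{-x/2+i\bk\cdot\bb},\qquad |t_2-e^{-x/2-i\bk\cdot\bb}|\le2e^{-b^2}.
\]
With $f=2\cos2\bk\cdot\bb-4\cos\bk\cdot\bb\ge-3$ we obtain
\[
F\le|t_1+t_2-t_0|^2+3-\sum_j|t_j|^2\le3+e^{-x}f+8e^{-b^2},
\]
and so $e^{-x}F\le e^{-x}+2+f+6x+8e^{-b^2}$. This state has $Q=K=1$. For $b=d/2$ its energy minus the bound (\ref{hlow}) is at most
\be
\frac1d\Big[1+\frac1{\sqrt2}-\frac4{\sqrt5}+gd+\frac7{2d^2}+4e^{-d^2/4}\Big].
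\ee
The first three terms add up to less than $-0.081$. In the stated range the other three add up to less than $0.076$. This proves (iii).

The mechanism is simple. A flipped spin in a hedgehog moves charge only to the neighbouring orbital, which a force of range $d\gg1$ hardly notices. The linear complex uses a single flip to spread the charge over the whole range of the force.

\section{Reduction to the $O(3)$ model}

From now on the interaction is admissible and $\gamma$ is sufficiently small. We put
\be
L=\ln(1/\gamma),\qquad \kappa=\gamma^{1/32}.
\ee
We write $f\lesssim h$ or $f=O(h)$ for $|f|\le Ch$, and $f\prec h$ or $f=O_\prec(h)$ for $|f|\le CL^Ch$. All constants depend only on the interaction. Note that $L^C\kappa\to0$ for every $C$.

\subsection{Products of symbols}

Consider operators $A=A_0+A'$ with $A_0$ a constant spin matrix and $A'$ HS. Let $\hat A$ be the transform of $A'$, and
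\[
\nn A=|A_0|+\Big(\int_k(\omega+\gamma)|\hat A|^2\Big)^{1/2}.
\]
We split $A=A_<+A_>$, where $A_>$ contains the momenta $k>\kappa$. The operator norm is written $\|A\|$, and $A\circ B$ is the pointwise product of symbols.

By (\ref{adm}), $\omega\gtrsim\min(k^2,1)$, so $\int_{k\le1}(\omega+\gamma)^{-1}\lesssim L$. As in the Brezis--Gallouet inequality \cite{bg}, the Schwarz inequality gives
\be\label{sup}
\int_{k\le1}|\hat A|+\sup_{\br}|A_<(\br)|+\|A\|\prec\nn A,\qquad \|A_>\|_2\lesssim\kappa^{-1}\nn A .
\ee
In $\|A\|$ the momenta $k>1$ are estimated by their HS norm. The product rule for the commutator in (\ref{comm}) then yields
\be\label{alg}
\nn{AB}\prec\nn A\nn B .
\ee

The operator product differs from the pointwise one by the factor $e^{i\bk\times\bq/2}=1+O(kq)$ in the convolution. By Young's inequality and $\int_{k\le\kappa}k|\hat A|\lesssim\kappa\|\nabla A_<\|_2$,
\be\label{moy}
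\|A_<B_<-A_<\circ B_<\|_2\lesssim\kappa\,\|\nabla A_<\|_2\|\nabla B_<\|_2 .
\ee
The same factor is $1+O(\kappa^2)$ for low momenta. Moreover $(AB)_<-A_<B_<=A_>B+A_<B_>-(AB)_>$. With (\ref{sup}) and (\ref{alg}) this gives $(AB)_<-A_<\circ B_<=f_1+f_2$, where
\be\label{loc}
\sup|f_1|\prec\kappa^2\nn A\nn B,\qquad \|f_2\|_2\prec\kappa^{-1}\nn A\nn B .
\ee

Finally we need the direct energy of a commutator of HS operators. With $\tr_s$ the spin trace,
\be\label{hart}
\int_kw\,\big|\tr_s\widehat{[A,B]}\big|^2\prec\nn A^2\nn B^2 .
\ee
To prove this, write
\[
\tr_s\widehat{[A,B]}(\bk)=2i\int_q\sin(\bq\times\bk/2)\,\tr_s\big(\hat A(\bq)\hat B(\bk-\bq)\big).
\]
The region where $q>1$ and $|\bk-\bq|>1$ contributes $O(\nn A\nn B)$ uniformly in $\bk$, and $w$ is integrable. The region $q\le1$ contributes at most $k$ times the convolution of $q|\hat A|1_{q\le1}$ with $|\hat B|$. The first function has $L^1$ and $L^2$ norms $O(\nn A)$. The second is the sum of an $L^1$ and an $L^2$ function with norms $O_\prec(\nn B)$. The convolution thus has $L^2$ norm $O_\prec(\nn A\nn B)$, and $k^2w$ is bounded. The region $|\bk-\bq|\le1$ is treated in the same way with $A$ and $B$ exchanged.

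\subsection{Low lying determinants}

The infimum $\cE_{\min}$ in the sector $Q=1$ satisfies
\be\label{up}
0\le\cE_{\min}-1\lesssim(\gamma L)^{1/3},
\ee
the order predicted in \cite{skkr}. The lower bound follows from (\ref{dec}). For the upper bound take $\alpha\ge2$ and the hedgehog with
\[
\frac{u_m}{v_m}=\sqrt{\frac{\alpha}{m+1}}\;\theta(m+1),\qquad \theta(t)=\max(1-t/\alpha^2,0),
\]
and put $u_{-1}=1$, $v_{-1}=0$. Since $\omega\le x$, its exchange energy is at most $\|[a^\dagger,P]\|_2^2$. The matrix elements of $a^\dagger$ between occupied and empty states are, for $m\ge-1$,
\begin{align*}
\beta_m&=\sqrt{m+1}\,u_mv_{m+1}-\sqrt{m+2}\,v_mu_{m+1},\\
\beta_m'&=\sqrt{m+1}\,v_mu_{m+1}-\sqrt{m+2}\,u_mv_{m+1}.
\end{align*}
They obey $\beta_m'^2-\beta_m^2=u_m^2-u_{m+1}^2$. At most $\alpha^2$ of the $\beta_m$ are non-zero, and $|\beta_m|\le\alpha^{-3/2}$. Hence $\|[a^\dagger,P]\|_2^2=1+2\sum\beta_m^2\le1+2/\alpha$.

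The eigenvalues $u_{m-1}^2-u_m^2$ of $n$ add up to one. They lie in $[0,16/\alpha]$, because $\alpha\theta^2/(t+\alpha\theta^2)$ has the derivative $-\alpha\theta(2-\theta)/(t+\alpha\theta^2)^2$ and $t+\alpha\theta^2\ge\alpha/4$. Thus $|\hat n|\le1$ and $\|n\|_2^2\le16/\alpha$. Using $w\lesssim1/k$ and splitting the integral at $k=\alpha^{-1/2}$, we find a direct energy $O(\alpha^{-1/2})$. The Zeeman energy is $O(\gamma\alpha\ln\alpha)$. The choice $\alpha=(\gamma L)^{-2/3}$ proves (\ref{up}).

We call a determinant {\em low lying} if $Q=1$ and $\cE\le1+\kappa^8$. As $\kappa^8=\gamma^{1/4}$, every minimizing sequence is eventually low lying. Eq.~(\ref{adm}) implies $\Omega_c\gtrsim1+w$, so (\ref{dec}) gives for such determinants
\be\label{low}
\int_k\min(k^4,1)|\hat\bmu|^2+\int_k(1+w)|\hat n|^2+\gamma\|\bmu\|_2^2\lesssim\kappa^8 .
\ee
For $k\le\kappa$ we have $\omega=x(1+O(\kappa^2))$. Together with (\ref{en}) this yields
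\be\label{low2}
\|S_>\|_2\lesssim\kappa^2,\qquad \|\nabla\bs_<\|_2^2\le4+O(\kappa^2).
\ee

The field $\bs_<(\br)$ is nearly a unit vector. Indeed $S_<^2-1=-SS_>-S_>S_<$ has HS norm $O(\kappa^2)$. By (\ref{moy}) and (\ref{low}), the function $f=|\bs_<(\br)|^2-1$ then obeys $\|f\|_2\lesssim\kappa$. It contains only momenta $k\le2\kappa$, so $\sup|f|+\|\nabla f\|_2\lesssim\kappa^2$. The smooth unit vector field $\bu=\bs_</|\bs_<|$ therefore satisfies
\be\label{unit}
\sup|\bu-\bs_<|+\|\nabla(\bu-\bs_<)\|_2\lesssim\kappa^2,\qquad \|\nabla\bu\|_2^2\le4+O(\kappa^2).
\ee

Its winding number is fixed by an exact cubic identity, similar in spirit to the index formula of Hastings and Loring \cite{hl}. Eqs.~(\ref{xyz}) and (\ref{index}) give
\[
\tr\big((X+Z)[Y,Y^\dagger]\big)=\tr(XZ^2-X^2Z)=\tfrac13(Q-\tr n^3),
\]
that is
\be\label{cubic}
Q=\tr n^3-\frac{3i}2\tr\big(\mu_3[\mu_1,\mu_2]\big).
\ee
The first term is $O(\kappa^{12})$. In the second we insert $\bmu=\bmu_<+\bmu_>$. Terms with at least two factors $\bmu_>$ are $O(\kappa^4)$. In terms with one such factor, cyclicity of the trace moves the commutator onto the other two, and (\ref{moy}) gives $O(\kappa^3)$. The remaining trace is
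\[
2i\int_k\int_q\sin(\bk\times\bq/2)\,\hat\mu_{1<}(\bk)\,\hat\mu_{2<}(\bq)\,\hat\mu_{3<}(-\bk-\bq).
\]
Replacing the sine by its argument changes it by $O(\kappa^4kq)$, and the integral by $O_\prec(\kappa^4)$, in view of (\ref{sup}) and (\ref{low2}). We integrate by parts and use that $\ez\cdot(\partial_1\bmu_<\times\partial_2\bmu_<)$ has zero integral. The result is
\be
1=Q=-\frac1{4\pi}\int d^2r\;\bs_<\cdot(\partial_1\bs_<\times\partial_2\bs_<)+O(\kappa^3).
\ee
By (\ref{unit}), $\bs_<$ may be replaced by $\bu$ with an error $O(\kappa^2)$. The degree of $\bu$ is an integer, so it equals $-1$.

\subsection{The Belavin--Polyakov soliton}

The BP solitons of degree $-1$ are
\be
\bphi(\br)={\cal O}\,\bphi_\lambda(\br-\bb),\qquad
\bphi_\lambda=\frac{(2\lambda r_1,\,2\lambda r_2,\,r^2-\lambda^2)}{r^2+\lambda^2},\qquad {\cal O}\in SO(3).
\ee
They obey $-\Delta\bphi=|\nabla\bphi|^2\bphi$ and, in our normalization, $\|\nabla\bphi\|_2^2=4$. Theorem 2.4 of \cite{bms}, applied to $-\bu$, states that every unit vector field $\bu$ on the plane with finite Dirichlet integral and degree $-1$ satisfies
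\be
\inf_{\bphi}\|\nabla(\bu-\bphi)\|_2^2\le C\big(\|\nabla\bu\|_2^2-4\big)
\ee
with a universal constant. For a low lying determinant there is thus a soliton with $\|\nabla(\bs_<-\bphi)\|_2\lesssim\kappa$. We have to control its size and its direction at infinity.

The transform of $\nabla\bphi$ has fixed non-zero $L^2$ norms in each of the regions $k>1/\lambda$ and $k<1/\lambda$. This follows from scale invariance and the fact that the transform of $(1+r^2)^{-1}$ has no zeros. For $\nabla\bs_<$ these two norms are $O(\lambda\kappa^4)$ and $O(\lambda^{-1}\gamma^{-1/2})$, by (\ref{low}). Hence
\be\label{size}
\kappa^{-4}\lesssim\lambda\lesssim\gamma^{-1/2}.
\ee

The conformal map $\bphi$ identifies functions on the plane with functions on the unit sphere. Their $L^2$ and $H^1$ norms there are equivalent to
\be\label{norms}
\|f\|_\phi=\Big(\int_r|\nabla\bphi|^2|f|^2\Big)^{1/2},\qquad \|f\|_H=\|\nabla f\|_2+\|f\|_\phi .
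\ee
Note that $\|f\|_\phi\le2\sup|f|$ and $\|f\|_\phi\lesssim\|f\|_2/\lambda$. By the Poincar\'e inequality on the sphere, $\bu-\bphi=\boldsymbol c+\boldsymbol h$ with a constant $|\boldsymbol c|\le2$ and $\|\boldsymbol h\|_\phi\lesssim\|\nabla(\bu-\bphi)\|_2$. From $|\bu|=1$ we get $2\boldsymbol c\cdot\bphi+|\boldsymbol c|^2=O(|\boldsymbol h|)$. The two terms on the left are orthogonal on the sphere, so $|\boldsymbol c|\lesssim\|\boldsymbol h\|_\phi$. Thus, for any BP soliton,
\be\label{poin}
\|\bs_<-\bphi\|_H\lesssim\|\nabla(\bs_<-\bphi)\|_2+\kappa^2 .
\ee

Let $[f]$ be the mean of $f$ over the distant annulus $1\le\gamma|\br-\bb|\le2$. Then
\be\label{far}
|[f]|\lesssim\gamma\|f\|_2,\qquad |[f]|\lesssim L^{1/2}\|f\|_H .
\ee
The first bound is the Schwarz inequality. For the second, the mean of $f$ over some circle with radius in $[\lambda,2\lambda]$ is $O(\|f\|_\phi)$, and the means over circles of radii $r<r'$ differ by $O(\sqrt{\ln(r'/r)}\,\|\nabla f\|_2)$.

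Now $[\bs_<]=\ez+O(\gamma^{1/2})$ by (\ref{low}), and $[\bphi]={\cal O}\ez+O(\gamma^{1/2})$ by (\ref{size}). Eqs.~(\ref{poin}) and (\ref{far}) give $|{\cal O}\ez-\ez|\lesssim L^{1/2}\kappa$. With this error, ${\cal O}$ may be replaced by a rotation about $\ez$. Such spin rotations and magnetic translations leave the energy unchanged. After applying them, every low lying determinant satisfies
\be\label{near}
\|\nabla(\bs_<-\bphi_\lambda)\|_2\le L\kappa
\ee
for some $\lambda$ in the range (\ref{size}), and even with $L\kappa/2$ on the right hand side.

\section{Symmetry of the minimum}

\subsection{Convexity}

We write (\ref{en}) as $\cE=\cF(S-\sigma_3)$. For a Hermitian HS operator $B=b_0+\bb\cdot\bsig$,
\be
\cF(B)=\frac14\nn B^2+\frac14\int_kw\,|\tr_s\hat B|^2
=\frac12\int_{k\le\kappa}\omega|\hat\bb|^2+\cR(B).
\ee
This defines a second non-negative quadratic form $\cR$. For low lying determinants $\cR(S-\sigma_3)\lesssim\kappa^4$, by (\ref{low}), (\ref{low2}) and the boundedness of $\omega$.

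Fix $\bphi=\bphi_\lambda$ with $\lambda$ in the range (\ref{size}). Its translation, rotation and dilation modes define four linear functionals,
\be\label{modes}
I_j(\bxi)=\int_r\nabla\bxi\cdot\nabla\bzeta_j,\qquad
\bzeta_{1,2}=\lambda\partial_{1,2}\bphi,\quad \bzeta_3=\ez\times\bphi,\quad \bzeta_4=(\br\cdot\nabla)\bphi .
\ee
Let $S$ and $S'$ be low lying determinants which satisfy (\ref{near}) with this $\lambda$. Put
\[
M=\tfrac12(S+S'),\quad D=\tfrac12(S-S'),\quad D_<=\eta+\bxi\cdot\bsig,\quad \delta^2=\cF(D).
\]
The central inequality of the proof is
\be\label{convex}
\delta^2\prec\varepsilon+\sum_{j=1}^4I_j(\bxi)^2,\qquad
\varepsilon=\tfrac12\big(\cE(S)+\cE(S')\big)-\cE_{\min}.
\ee
It has no additive error term, which is why it will give an exact symmetry. We derive it in three steps.

{\em A determinant between $S$ and $S'$.} From (\ref{near}) and the bound on $\cR$ we have $\nn D\le2\delta\prec\kappa$, while $\nn M\lesssim1$. The relations $S^2=S'^2=1$ become
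\be\label{anti}
M^2+D^2=1,\qquad MD+DM=0 .
\ee
Since $\|D\|<1$ by (\ref{sup}), the operators $(M+tD)(1-(1-t^2)D^2)^{-1/2}$, $0\le t\le1$, form an HS-continuous path of Hermitian involutions. The path ends at $S$, so all of them have $Q=1$. At $t=0$ we obtain the determinant $M+N$ with
\[
N=MD^2h(D^2),\qquad h(t)=\frac{(1-t)^{-1/2}-1}t=\frac12+\frac38t+\ldots
\]
The series converges in the norm $\nn\cdot$ by (\ref{alg}), and $\nn{N-\frac12MD^2}\prec\delta^4$. By (\ref{anti}), $N=\frac12[W,D]$ with $W=MDh(D^2)$ and $\nn W\prec\delta$. Hence (\ref{hart}) controls the direct energy of $N$, and $\cF(N)\prec\delta^4$. We expand $\cE(M+N)\ge\cE_{\min}$ and use the parallelogram identity:
\be\label{mid}
\varepsilon\ge\cF(D)-2\cF(M-\sigma_3,N)-\cF(N),
\ee
where $\cF(\cdot,\cdot)$ is the associated bilinear form.

{\em The cross term.} Let $\bnu$ be the vector part of $N_<$. The contribution of $\cR$ is $O_\prec(\kappa^2\delta^2)$ by the Schwarz inequality. In the remainder we replace $\omega$ by $x$, use (\ref{near}) and integrate by parts:
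\be\label{cross}
\cF(M-\sigma_3,N)=\frac14\int_r|\nabla\bphi|^2\,\bphi\cdot\bnu+O_\prec(\kappa\delta^2).
\ee
So $\bnu$ is needed only in the norm $\|\cdot\|_\phi$. In this norm operator products may be replaced by pointwise ones, since (\ref{loc}) and (\ref{size}) give
\be\label{prod}
\|(AB)_<-A_<\circ B_<\|_\phi\prec\kappa^2\nn A\nn B .
\ee
Moreover $\|M_<-\bphi\cdot\bsig\|_\phi\prec\kappa$ by (\ref{low}) and (\ref{poin}), and $\sup|D_<|\prec\delta$. Applied to $MD+DM=0$, these estimates bound $\bphi\cdot\bxi+\eta\,\bphi\cdot\bsig$, so that
\be\label{tang}
\|\bphi\cdot\bxi\|_\phi+\|\eta\|_\phi\prec\kappa\delta .
\ee
Applying (\ref{prod}) twice to $\frac12MD^2$ and using (\ref{tang}), we find $\|\bnu-\frac12|\bxi|^2\bphi\|_\phi\prec\kappa\delta^2$. We insert this into (\ref{cross}) and (\ref{mid}):
\be\label{hess}
\tfrac14G(\bxi)+\cR(D)\le\varepsilon+O_\prec(\kappa\delta^2),\qquad
G(\bxi)=\int_r\big(|\nabla\bxi|^2-|\nabla\bphi|^2|\bxi|^2\big).
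\ee

{\em The zero modes.} On tangent fields, $G$ is the second variation of the $O(3)$ model, whose spectrum is known \cite{smith,bms}. On the sphere write $\bxi=\btau+\psi\bphi$ with $\btau$ tangent. Integration by parts gives
\[
2\pi G=\int_{S^2}\Big[({\rm div}\,\btau)^2+({\rm curl}\,\btau)^2-2|\btau|^2+|\nabla\psi|^2+4\psi\,{\rm div}\,\btau\Big].
\]
The first two terms equal the Dirichlet integral of $\btau$ and have the eigenvalues $l(l+1)$, $l\ge1$, on the vector spherical harmonics. Let $\btau_0$ be the $l=1$ part of $\btau$. It lies in the six-dimensional space of conformal vector fields. Then
\be\label{gap}
\|\bxi-\btau_0\|_H^2\le C\,G(\bxi)+O\big(\|\psi\|_\phi\|\bxi\|_H\big)=C\,G(\bxi)+O_\prec(\kappa\delta^2),
\ee
by (\ref{tang}) and $\|\bxi\|_H\prec\delta$.

The four fields $\bzeta_j$ span the conformal fields which vanish at $r=\infty$. Hence $\sum_j|I_j(\btau_0)|+|\btau_0(\infty)|$ is a norm on the six-dimensional space, and by scale invariance it is equivalent to $\|\btau_0\|_H$ uniformly in $\lambda$. The two remaining modes tilt the spins at infinity and are controlled by the Zeeman term. Indeed $\btau_0(\infty)=[\btau_0]+O(\gamma^{1/2}\|\btau_0\|_H)$, and (\ref{far}) with $\gamma\|\bxi\|_2^2\lesssim\delta^2$ gives
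\[
|[\btau_0]|\le|[\bxi]|+|[\bxi-\btau_0]|\prec\gamma^{1/2}\delta+\|\bxi-\btau_0\|_H .
\]
Combining this with (\ref{hess}) and (\ref{gap}), we arrive at
\[
\delta^2\lesssim\|\btau_0\|_H^2+\|\bxi-\btau_0\|_H^2+\cR(D)\prec\varepsilon+\sum_jI_j(\bxi)^2+\kappa\delta^2 .
\]
For small $\gamma$ the last term is absorbed on the left, which proves (\ref{convex}).

\subsection{The hedgehog}

Fix a small $\gamma$ and take a minimizing sequence. After translations and spin rotations, each member satisfies (\ref{near}) with $L\kappa/2$ on the right and with a size in the compact range (\ref{size}). Along a subsequence the sizes converge, so that eventually (\ref{near}) holds with one common $\lambda$. Along a further subsequence the four bounded numbers $I_j(\bs_<)$ converge. By (\ref{convex}) this subsequence is Cauchy in the complete norm $\cF^{1/2}$, which controls the HS norm. Its limit is a determinant with $Q=1$ and energy $\cE_{\min}$. The minimum is thus attained.

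Now let $S$ be any minimizer, and choose $\lambda$ as in (\ref{near}). We minimize $\|\nabla(\bs_<-\bphi)\|_2$ over the translates of $\bphi_\lambda$ and their rotations about $\ez$. The minimum exists, because the limit of this distance for infinite translations is at least $2$. We move $S$ so that it occurs at $\bphi_\lambda$ itself. Then (\ref{near}) holds, and since $\|\nabla\bphi\|_2$ is constant on the family, stationarity gives
\be\label{center}
I_1(\bs_<)=I_2(\bs_<)=I_3(\bs_<)=0 .
\ee

Consider the group $O(2)$ generated by conjugation with $e^{i\vartheta J}$, where $J=a^\dagger a+\sigma_3/2$ is the grand spin, and by complex conjugation in the basis $|m\uparrow\rangle$, $|m\downarrow\rangle$. On symbols it acts by rotating or reflecting $\br$ and $(s_1,s_2)$ simultaneously. It preserves $Q$, $\cE$, the momentum cutoff and the Dirichlet scalar product. It fixes $\bphi_\lambda$ and $\bzeta_4$, and maps the span of $\bzeta_1,\bzeta_2,\bzeta_3$ to itself.

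Any image $S'$ of $S$ under this group is therefore a minimizer which satisfies (\ref{near}) and (\ref{center}) and has the same value of $I_4$. The right hand side of (\ref{convex}) vanishes, so $S'=S$. Thus $P$ is real and commutes with $J$.

The eigenspaces of $J$ are the single state $|0\downarrow\rangle$ and the doublets $\{|m\uparrow\rangle,|m+1\downarrow\rangle\}$. It remains to exclude empty and doubly occupied doublets. The operators $X$, $Z$, $n$ and $Z_<$ are diagonal, and
\[
\sqrt{m+1}\,\big|(Z_<)_{m+1}-(Z_<)_m\big|\le\|[a,Z_<]\|\le\int_{k\le\kappa}k|\hat Z|\lesssim\kappa .
\]
Since $\|Z_>\|_2+\|n\|_2\lesssim\kappa^2$, the number of electrons in doublet $m$ is
\[
X_m+1-Z_{m+1}=1-n_m+Z_m-Z_{m+1}=1+O(\kappa)
\]
uniformly in $m$. Being an integer, it equals one. Then $X_m=Z_{m+1}$, and $Q=1$ forces $Z_0=1$, so $|0\downarrow\rangle$ is empty. A real projection of rank one in each doublet is precisely (\ref{hedge}). This completes the proof of (i).

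\subsection{The bag}

By (\ref{phys}) the eigenvalues of $\Gamma\ge0$ are $p_\pm=\frac12(1-2\pi\rho^C\pm\sigma)$. For every determinant we therefore have
\be
\frac{1-\sigma}{2\pi}-\rho^C=\frac{p_-}\pi\ge0,\qquad \det\Gamma=p_+p_-\ge\sigma p_- .
\ee
The difference between bag and charge is thus twice the density of electrons whose spin opposes the local majority. For a low lying determinant,
\[
\sup|\bm-\bs_<|\le\int_{k\le\kappa}\frac{k^2}4|\hat\bmu|+\int_{k>\kappa}e^{-x/2}|\hat\bmu|\lesssim\kappa^2 ,
\]
so $\sigma=1+O(\kappa^2)$ by (\ref{unit}). The decomposition (\ref{dec}) now gives
\be
\int d^2r\Big(\frac{1-\sigma}{2\pi}-\rho^C\Big)=2\int_rp_-\le\big(1+O(\kappa^2)\big)(\cE-1).
\ee
With (\ref{up}) this proves (ii).

\section{Conclusions}

The unit charge sector of the $\nu=1$ quantum Hall ferromagnet was studied in unrestricted HF theory. For the Coulomb interaction, and for every other admissible one, the hedgehog ansatz was shown to be exact throughout an interval $0<g<g_0$ of Zeeman couplings. In this regime the integrated difference between bag and charge density is bounded by the energy in excess of the Bogomol'nyi value, and vanishes as $g\to0$.

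Repulsion alone does not guarantee the hedgehog form. The potential $V_d$ is positive, decreasing and has a positive Fourier transform, yet for $d\ge10$ there are couplings at which no hedgehog is optimal. The conjecture of \cite{w} therefore needs a condition on the force, and (\ref{adm}) is sufficient at weak coupling.

Several questions remain. The proof gives no numerical value for $g_0$. For Coulomb forces at larger couplings, including the neighbourhood of the transition at $g\simeq0.053$, the evidence is still the numerical one of \cite{w}. We have not shown that the profile $u_m$ is unique. The thickness in our counterexample is far larger than in typical samples, and it would be useful to find the smallest $d$ at which the hedgehog fails. Finally, all statements concern single Slater determinants, and correlations beyond HF were not considered.

\end{document}
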